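# Categories of spatial pair partitions: generation on six columns and the classification on two levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every category of spatial pair partitions, on any number $m$ of levels, is generated by its elements with at most six columns. The bound is sharp. Consequently the number $N(m)$ of such categories is finite, and we show that $\log\log N(m)\sim\frac12 m\log m$. On two levels there are exactly 34 categories, which completes the list of 19 found by Cébron and Weber. We also prove their conjecture on level-respecting categories and extend it to all $m$.

## 1. Introduction

A spatial partition on $m$ levels is a partition of a set of points arranged in columns of $m$ points. Cébron and Weber [CW] attach a compact matrix quantum group $G_n(\mathcal C)\subseteq O^+_{n^m}$ to every category $\mathcal C$ of spatial partitions. For $m=1$ these are the easy quantum groups of Banica and Speicher [BS]. We study the subcategories of $P_2^{(m)}$, the category of all spatial *pair* partitions. Statement numbers in [CW] refer to the first arXiv version.

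### Previous results

For $m=1$ there are three categories [BS, BV, W]: the noncrossing pairings $NC_2$, the pairings $P_2^*$ that join odd positions to even positions, and all pairings $P_2$.

For $m=2$, Cébron and Weber found generators of $P_2^{(2)}$ and exhibited 19 distinct subcategories [CW, Theorems 3, 4 and 5.8]. They identified the quantum groups of product categories as glued products [CW, Theorem 4.4]. They expected their list to be incomplete, and conjectured that twelve of its members are the only categories whose strings never change level.

Faroß showed that $P_2^{(m)}$ corresponds to $PO_n$ for even $m$ and to $O_n$ for odd $m$, and that spatial partition quantum groups are closed under projective versions [F1, F2]. The classification is described as partial in [F2] and as ongoing in [FV].

To my knowledge, it was not known for any $m\ge2$ whether the subcategories of $P_2^{(m)}$ are finite in number, or even all finitely generated. Finiteness fails in neighbouring settings. On one level there are uncountably many categories of partitions [RW], one of which has undecidable membership [FV]. There are also infinitely many categories of two-coloured pair partitions [MW].

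### New results

From now on, *category* means a subcategory of $P_2^{(m)}$ in the sense of [CW].

**Theorem A.** *For every $m$, every category is generated by its elements with at most six columns, upper and lower columns counted together. The number six cannot be lowered for any $m$.*

This follows from a membership criterion, Theorem 4.3, which describes every category by a finite list of local features.

Let $N(m)$ be the number of categories on $m$ levels. Let $t_m$ be the number of partial matchings of an $m$-element set.

**Theorem B.** *The number $N(m)$ is finite, and for $m\ge2$,*
$$t_m/m\ \le\ \log_2N(m)\ \le\ t_m+O(m^44^m).$$
*In particular, $\log\log N(m)\sim\frac12m\log m$.*

**Theorem C.** *$N(2)=34$. The categories are listed in Section 7.*

For every $m$ we also classify the categories containing the product $NC_2^{\times m}$ and determine their quantum groups (Theorem 6.1 and Proposition 8.1). This gives the next result, whose case $m=2$ is the conjecture of Cébron and Weber.

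**Theorem D.** *The level-respecting categories on $m$ levels correspond bijectively to set partitions of the levels with each block labelled $NC_2$, $P_2^*$ or $P_2$. An element of the category is obtained by choosing, independently for each block, a pairing of the indicated kind and repeating it on all levels of that block.*

**Corollary E.** *Let $n\ge2$. There are at most $N(m)$ spatial partition quantum groups on $(\mathbb C^n)^{\otimes m}$ that contain $\{g^{\otimes m}:g\in O_n\}$, and exactly $N(m)$ if $n\ge3m$. Each is defined inside $O^+_{n^m}$ by finitely many relations of degree at most three.*

For $m\ge3$ we obtain a complete finite invariant of categories, but we do not list all the values it takes.

The proofs use the projections $ff^*$, which are the projective partitions studied by Freslon and Weber [FW]. The main new tool is a preorder on the through-strings of such a projection.

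## 2. Conventions

Write $[k]=\{1,\dots,k\}$. A *leg* is a pair $(i,a)\in[k]\times[m]$, with *column* $i$ and *level* $a$. A *diagram of length $k$* is a perfect matching of these legs. Its pairs are called *strings*. The diagram $\sqcap$ has length two and joins $(1,a)$ to $(2,a)$ for all $a$.

Categories are closed under rotation [CW, §2.3]. We therefore identify a partition with its *one-line form*, obtained by rotating its upper row down to the right of its lower row. A category is then a set of diagrams that contains $\sqcap$ and is closed under:

- concatenation;
- cyclic rotation of the columns;
- reflection, which reverses the order of the columns;
- contraction, which links $(i,a)$ to $(i+1,a)$ for all $a$, removes these two columns, and discards closed loops.

This is equivalent to the definition in [CW], since a composition is a concatenation followed by nested contractions. Within a category $\mathcal C$ we may insert one diagram between two columns of another. We may also apply an element of $\mathcal C(l,l)$, with $l$ upper and $l$ lower columns, to any $l$ consecutive columns.

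Intervals of columns are cyclic unless stated otherwise. For an interval $I$, the partial matching $p|_I$ consists of the strings of $p$ with both ends in $I$. A *cut* $(I,J,K)$ is a decomposition of the columns into three consecutive intervals, in this cyclic order. We allow $J$ and $K$ to be empty.

**Lemma 2.1.** *Let $p\in\mathcal C$ and mark some of its columns. The number of columns in each gap between consecutive marked columns can be changed to any nonnegative number of the same parity, staying in $\mathcal C$ and keeping every string with both ends in marked columns.*

*Proof.* Contract adjacent unmarked columns, or insert copies of $\sqcap$. ∎

In particular, $\mathcal C$ has diagrams of every even length. If it has a diagram of odd length, it has diagrams of every odd length.

## 3. Objects and right sets

Fix a category $\mathcal C$. Let $q$ be a partial matching of $[l]\times[m]$, and let $F(q)$ be its set of unmatched legs. A bar denotes reflection.

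Let $e_q$ be the partition that has $q$ on both rows and a vertical through-string at each leg of $F(q)$. Its one-line form is $q$ followed by $\bar q$, with every leg of $F(q)$ joined to its mirror image. We call $q$ an *object* if $e_q\in\mathcal C$.

We will repeatedly use the following rule.

> $(*)$ Applying $e_q$ to an interval of a diagram creates the strings of $q$ there. It preserves every string that has no end at a leg matched by $q$.

**Lemma 3.1.**

(a) *If $p\in\mathcal C$ and $I$ is an interval, then $p|_I$ is an object.*

(b) *Reflecting an object, or adding unmatched columns on either side, gives an object. If $q,q'$ are objects on the same columns and $q\cup q'$ is a partial matching, then $q\cup q'$ is an object.*

(c) *If a diagram $p$ is an object and $\mathcal C$ has a diagram of the same length, then $p\in\mathcal C$.*

*Proof.* For (a), rotate $p$ to a partition $f$ with lower row $I$. Then $ff^*=e_{p|_I}$. For (b), use reflection, tensor products with identities, and $e_qe_{q'}=e_{q\cup q'}$. For (c), apply $e_p$ to a diagram in $\mathcal C$ of the same length. ∎

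Let $q$ be an object and $S\subseteq F(q)$. Let $q^S$ be the partial matching on $2l$ columns consisting of $q$, then $\bar q$, and the strings joining each leg of $S$ to its mirror image. We call $S$ a *right set* of $q$ if $q^S$ is an object.

Denote the one-line form of $e_{q^S}$ by $\square(q,S)$. It consists of four copies $q,\bar q,q,\bar q$. Corresponding legs of $S$ are joined between copies $1,2$ and between copies $3,4$. Corresponding legs of $F(q)\setminus S$ are joined between copies $2,3$ and between copies $4,1$. Rotating by $l$ columns gives
$$S\text{ is a right set of }q\iff\overline{F(q)\setminus S}\text{ is a right set of }\bar q.\tag{3.1}$$

**Lemma 3.2.**

(a) *If $(I,J,K)$ is a cut of $p\in\mathcal C$, then the legs of $I$ joined into $J$ form a right set of $p|_I$.*

(b) *The right sets of an object $q$ include $\emptyset$ and $F(q)$, and are closed under unions and intersections.*

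(c) *If $q\subseteq q'$ are objects on the same columns and $S$ is a right set of $q$, then $S\cap F(q')$ is a right set of $q'$.*

(d) *Let $S$ be a right set. If unmatched columns are added on the left, $S$ remains a right set. If they are added on the right, $S$ together with all new legs is a right set.*

*Proof.* (a) Put $q=p|_I$ and $r=p|_{I\cup J}$, and let $L$ be the set of legs of $I$ joined into $K$. The one-line form of $e_r$ has columns $I,J,\bar J,\bar I$. Its restriction to the cyclic interval $\bar I,I$ is $\bar q^{\,\bar L}$. This is an object by two applications of Lemma 3.1(a). Now use (3.1).

(b) Lemma 3.1(b) shows that $q^\emptyset$ is an object. It also gives closure under unions, because $q^S\cup q^{S'}=q^{S\cup S'}$. The remaining assertions follow from (3.1).

(c) Apply $e_{q'}$ or its reflection to each of the four copies in $\square(q,S)$. By $(*)$, the result is $\square(q',S\cap F(q'))$.

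(d) Adding columns on the left of $q$ adds unmatched columns on both sides of $q^S$. This proves the first assertion, and (3.1) gives the second. ∎

For $x,y\in F(q)$, write $x\preceq y$ if every right set containing $x$ contains $y$. This is a preorder. By Lemma 3.2(b), the right sets are exactly its upward closed sets. We call its equivalence classes *atoms*.

For each $j$, the legs of $F(q)$ in columns $j,\dots,l$ form a right set. To see this, apply Lemma 3.2(d) to the empty matching and then Lemma 3.2(c). Hence
$$(i,a)\preceq(j,b)\ \Longrightarrow\ i\le j.\tag{3.2}$$
In particular, every atom lies in a single column.

Call $M\subseteq F(q)$ *convex* if $x\preceq y\preceq z$ and $x,z\in M$ imply $y\in M$. An atom is convex. So is the union of two atoms of which one covers the other in the induced partial order.

The next lemma lets us copy a pattern on a convex set from any diagram of $\mathcal C$, whatever that diagram does on the other legs.

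**Lemma 3.3.** *Let $q$ be an object on $l$ columns and let $M\subseteq F(q)$ be convex.*

(a) *Let $W$ be a perfect matching of $M$. If some $p\in\mathcal C$ of length at least $l$ contains $W$, then $q\cup W$ is an object.*

(b) *Let $M=M_1\sqcup M_2$. Suppose that some $p\in\mathcal C$ has a cut $([l],J,K)$ with $M_1$ joined into $J$ and $M_2$ joined into $K$. Then some right set of $q$ meets $M$ exactly in $M_1$.*

*Proof.* Let $U$ be the upward closure of $M$, and put $R=U\setminus M$ and $L=F(q)\setminus U$. By convexity, $R$ is upward closed. So $R$ and $U$ are right sets, and by (3.1) both $q^R$ and $\bar q^{\,\bar L}$ are objects. Let $e$ and $e'$ be their respective projections. Note that $F(q)=L\sqcup M\sqcup R$.

(a) The one-line form of $e_{p|_{[l]}}$ lies in $\mathcal C$. It contains $W$ in its first $l$ columns and $\bar W$ in its last $l$ columns. Apply $e$ to the two halves in the order $1,2$, and then $e'$ in the cyclic order $2,1$. By $(*)$, the result contains $q$, $\bar q$, $W$ and $\bar W$, and joins every leg of $L\cup R$ to its mirror image. These strings account for all legs, so the result is $e_{q\cup W}$.

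(b) Let $S$ be the set of legs in the first $l$ columns that $p$ joins into $J$. By Lemma 3.2(a), $\square(p|_{[l]},S)\in\mathcal C$. This diagram joins $M_1$ between copies $1,2$ and $3,4$, and joins $M_2$ between copies $2,3$ and $4,1$. Apply $e$ to copies $1,2$ and to copies $3,4$. Then apply $e'$ to copies $2,3$ and to copies $4,1$. By $(*)$, the result is $\square(q,R\cup M_1)$. So $R\cup M_1$ is a right set. ∎

## 4. The membership criterion

A diagram $p$ has the following *features*. Here $A$ and $B$ are nonempty subsets of $[m]$.

1. The symbol *odd*, if $p$ has odd length.
2. The *column matchings* $p|_{\{i\}}$, viewed as partial matchings of $[m]$.
3. The *bundle* $(\varphi,\varepsilon)$, where $\varphi:A\to B$ is a bijection and $\varepsilon\in\mathbb Z_2$, if there are columns $i<j$ with $j-i-1\equiv\varepsilon\pmod 2$ such that $p$ joins $(i,a)$ to $(j,\varphi(a))$ for all $a\in A$.
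4. The *fork* $(A,B)$, if for some cut $(\{i\},J,K)$ the legs $\{i\}\times A$ are joined into $J$ and the legs $\{i\}\times B$ are joined into $K$.
5. The *crossing* $(A,B)$, if there are distinct columns $i,j,i',j'$, in this cyclic order, such that $\{i\}\times A$ is joined into column $i'$ and $\{j\}\times B$ is joined into column $j'$.

The features of a category are the features of its diagrams. For fixed $m$ there are finitely many possible features.

**Lemma 4.1.**

(a) *If $(\varphi,\varepsilon)$ is a bundle of $\mathcal C$ and $l\ge2$ has parity $\varepsilon$, then some diagram in $\mathcal C$ joins $(1,a)$ to $(l,\varphi(a))$ for all $a$ in the domain of $\varphi$.*

(b) *Let $1\le i\le j\le l$. Suppose $(A,B)$ is a fork of $\mathcal C$ if $i=j$, and a crossing of $\mathcal C$ if $i<j$. Then some diagram in $\mathcal C$ has a cut $([l],J,K)$ with $\{i\}\times A$ joined into $J$ and $\{j\}\times B$ joined into $K$.*

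(c) *Every feature of $\mathcal C$ occurs in a diagram in $\mathcal C$ of length at most six.*

(d) *If $(\varphi,\varepsilon)$ and $(\psi,\delta)$ are bundles of $\mathcal C$, then so is $(\varphi^{-1},\varepsilon)$. If the domain of $\psi$ is the range of $\varphi$, so is $(\psi\varphi,\varepsilon+\delta)$.*

*Proof.* We prove (a)–(c) by treating each kind of feature in turn.

The feature *odd* occurs in length one. A column matching $q$ occurs in $e_q$, which has length two.

For a bundle, mark its two columns, use Lemma 2.1, and rotate. This proves (a) and gives a diagram of length at most four with that bundle.

For a fork, Lemma 3.2(a) gives a diagram $\square(p|_{\{i\}},S)\in\mathcal C$ of length four. It joins $\{1\}\times A$ into column $2$ and $\{1\}\times B$ into column $4$. Inserting copies of $\sqcap$ on both sides of column $1$ and rotating proves (b) for $i=j$.

For a crossing, rotate a diagram $p\in\mathcal C$ exhibiting it so that its four columns are $1<h<i'<j'$. Take the cut with $I=[h]$ and $J=\{h+1,\dots,i'\}$. Lemma 3.2(a) gives $\square(p|_I,S)\in\mathcal C$, of length $4h$. It joins $(1,a)$ to $(2h,a)$ for $a\in A$, and $(h,b)$ to $(3h+1,b)$ for $b\in B$.

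Mark the columns $1,h,2h,3h+1$. The gaps have sizes $h-2,\ h-1,\ h,\ h-1$. Lemma 2.1 gives a diagram of length six of one of the forms
$$A\,B*A\,B\,*\qquad\text{or}\qquad A*B\,A*B.$$
Here two columns with the same letter are joined level by level on that set, and $*$ is an unmarked column. Each form is a rotated reflection of the other, so $\mathcal C$ contains diagrams of both forms. This proves (c).

For (b), choose the form whose first gap has the parity of $j-i-1$. Enlarge this gap to exactly $j-i-1$ columns, the second gap to at least $l-j$ columns, and the last gap to at least $i-1$ columns. Rotate the first $A$ to column $i$, and let $J$ end at the second $A$.

(d) Reflection gives the inverse. For the composite, rotate two diagrams so that the first bundle ends in the last column and the second begins in the first column. Concatenate them and contract these two columns. ∎

**Lemma 4.2.** *Let $q$ be an object, and let $M_1=\{i\}\times A$ and $M_2=\{j\}\times B$ be disjoint nonempty subsets of $F(q)$. Suppose that $M_1\cup M_2$ is an atom, or that $M_1,M_2$ are atoms and $M_2$ covers $M_1$. Then $i\le j$. If $i=j$, then $(A,B)$ is not a fork of $\mathcal C$. If $i<j$, then $(A,B)$ is not a crossing of $\mathcal C$.*

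*Proof.* The inequality is (3.2). The set $M_1\cup M_2$ is convex. If $\mathcal C$ had the feature in question, Lemmas 4.1(b) and 3.3(b) would give a right set containing $M_1$ and disjoint from $M_2$. This is impossible, since $x\preceq y$ for $x\in M_1$ and $y\in M_2$. ∎

**Theorem 4.3.** *A diagram belongs to $\mathcal C$ if and only if each of its features is a feature of $\mathcal C$.*

*Proof.* Necessity holds by definition. Suppose that every feature of $p$ is a feature of $\mathcal C$.

**Claim.** *Let $(I,J,K)$ be a cut of $p$ such that $p|_I$ is an object. Then the set $S$ of legs of $I$ joined into $J$ is a right set of $p|_I$.*

First, $p$ joins each atom of $p|_I$ into a single column. Otherwise, if the atom lies in column $i$, some cut $(\{i\},J',K')$ has partners of the atom in both $J'$ and $K'$. This divides the atom into $\{i\}\times A$ and $\{i\}\times B$, where $(A,B)$ is a fork of $p$. It is then a fork of $\mathcal C$, contrary to Lemma 4.2.

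Thus $S$ is a union of atoms. Suppose it is not upward closed. Then some atom $\{i\}\times A$ in $S$ is covered by an atom $\{j\}\times B$ outside $S$. The first is joined into a column of $J$, the second into a column of $K$, and $i\le j$. So $(A,B)$ is a fork of $p$ if $i=j$, and a crossing of $p$ if $i<j$. This contradicts Lemma 4.2 and proves the claim.

We now show, by induction on $l=|I|$, that $p|_I$ is an object for every ordinary (non-wrapping) interval $I$. For $l=1$, the column matching $p|_I$ occurs in $\mathcal C$, so Lemma 3.1(a) applies.

Let $l\ge2$ and number the columns of $I$ by $1,\dots,l$. By induction and Lemma 3.1(b),
$$q=p|_{\{1,\dots,l-1\}}\cup p|_{\{2,\dots,l\}}$$
is an object. We have $p|_I=q\cup W$, where $W$ consists of the strings of $p$ between columns $1$ and $l$. We may assume $W\ne\emptyset$.

Let $T$ and $T'$ be the sets of ends of $W$ in columns $1$ and $l$. Let $R$ be the set of legs of column $l$ that are joined outside $I$. The legs of $F(q)$ in column $l$ are then $T'\sqcup R$.

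Apply the claim to the interval $\{1,\dots,l-1\}$ with $J=\{l\}$. The legs joined into column $l$ form a right set of $p|_{\{1,\dots,l-1\}}$. By Lemma 3.2(d) and (c), the set $T\cup T'\cup R$ is a right set of $q$.

Next apply the claim to the interval $\{l\}$, with $J$ the complement of $I$. It shows that $R$ is a right set of $p|_{\{l\}}$. By Lemma 3.2(d) and (c), it is a right set of $q$.

Therefore $T\cup T'$ is the difference of two upward closed sets, and so it is convex. The strings of $W$ form a bundle of $p$, hence of $\mathcal C$. By Lemma 4.1(a), some diagram in $\mathcal C$ contains $W$. Lemma 3.3(a) shows that $q\cup W$ is an object, which completes the induction.

In particular $p$ is an object. If its length is odd, then $\mathcal C$ has the feature *odd*. In either case $\mathcal C$ has a diagram of the same length as $p$, and Lemma 3.1(c) gives $p\in\mathcal C$. ∎

The features of a diagram can be listed in time polynomial in its length. So membership in any fixed category is decidable in polynomial time.

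**Proof of Theorem A.** Let $\mathcal D\subseteq\mathcal C$ be generated by the diagrams of length at most six. By Lemma 4.1(c), $\mathcal D$ has every feature of $\mathcal C$. Theorem 4.3, applied to $\mathcal D$, gives $\mathcal C\subseteq\mathcal D$.

For sharpness, repeat the pairings of $NC_2$, and those of $P_2^*$, identically on all $m$ levels. The two resulting categories are different, but have the same diagrams of length at most five. ∎

## 5. Proof of Theorem B

**Upper bound.** By Theorem 4.3 it suffices to encode the features of a category. The symbol *odd*, the column matchings, the forks and the crossings take at most $1+t_m+2\cdot4^m$ bits.

By Lemma 4.1(d), the bundles $A\to A$ of parity $0$ form a group $\Gamma_A$, whose identity comes from $\sqcap$. For given $A,B,\varepsilon$, the bundles $A\to B$ of parity $\varepsilon$ form either the empty set or one coset $\varphi\Gamma_A$. The group $\Gamma_A$ is generated by at most $\log_2m!$ permutations. So $O(m^4)$ bits suffice for each of the at most $2\cdot4^m$ triples $(A,B,\varepsilon)$.

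**Lower bound.** Choose $r<m$ to maximise the number of partial matchings of $[m]$ with exactly $r$ unmatched points. This number is at least $(t_m-1)/\lfloor m/2\rfloor\ge t_m/m$.

For any set $Q$ of such matchings, let $\mathcal M_Q\subseteq P_2^{(m)}(1,1)$ consist of:

- the identity;
- all elements with fewer than $r$ through-strings;
- all elements with $r$ through-strings whose upper and lower matchings lie in $Q$.

Composition cannot increase the number of through-strings. If two elements and their product all have $r$ through-strings, then the product has the upper matching of one factor and the lower matching of the other. Thus $\mathcal M_Q$ is a monoid, and it is closed under involution.

Let $\mathcal C_Q$ consist of the diagrams whose columns can be grouped into noncrossing pairs, each pair carrying an element of $\mathcal M_Q$. Rotation and reflection replace some of these elements by their adjoints. A contraction deletes one element, or multiplies two of them up to adjoints. So $\mathcal C_Q$ is a category.

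Finally, $\mathcal C_Q(1,1)=\mathcal M_Q$ determines $Q$. Hence $N(m)\ge2^{t_m/m}$.

The asymptotic formula follows from $(2\lfloor m/2\rfloor-1)!!\le t_m\le2^mm^{m/2}$. ∎

## 6. Categories containing a product

Let $NC_2^{\times m}$ be the category of level-respecting diagrams that are noncrossing on each level. Call a category *split* if it contains $NC_2^{\times m}$.

Let $o$ be the empty matching on one column. Since $o=\bar o$, its right sets are closed under complements by (3.1). They therefore form a Boolean algebra of subsets of $[m]$. Moreover,
$$\text{if every }\{a\}\text{ is a right set of }o,\text{ then }\mathcal C\text{ is split.}\tag{6.1}$$
Indeed, $e_{o^{\{a\}}}$ is the cup-cap on level $a$ and the identity on the other levels. Cup-caps generate the Temperley–Lieb monoids. So every noncrossing perfect matching of a single level is an object, and Lemma 3.1(b),(c) gives (6.1).

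A *marked partition* of $[m]$ is a set partition in which each block $\beta$ has one of the following marks:

- *real*;
- *complex*, together with a map $\sigma:\beta\to\mathbb Z_2$ taken up to an additive constant;
- *free*, which is allowed only if $|\beta|=1$.

For a marked partition $\pi$, let $\mathcal D_\pi$ be the set of diagrams of even length satisfying three conditions:

1. Every string joins levels in the same block.
2. In a complex block, every string joins legs of opposite colours, where $(i,a)$ has colour $i+\sigma(a)\in\mathbb Z_2$.
3. Every free level is noncrossing.

For an unmarked partition $\rho$ of $[m]$ into blocks of even size, let $\mathcal E_\rho$ be the set of diagrams of any length satisfying condition 1.

**Theorem 6.1.** *The split categories are exactly the sets $\mathcal D_\pi$ and $\mathcal E_\rho$, and these are pairwise distinct.*

*Proof.* Conditions 1 and 3 are preserved by the category operations. For condition 2, note that in even length concatenation preserves colours, while rotation by one column and reflection reverse all colours. A contraction links legs of opposite colours. Each string it produces comes from a path with an odd number of edges, each of which changes colour. So all the listed sets are categories, and they contain $NC_2^{\times m}$.

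Conversely, let $\mathcal C$ be split. Call a level $a$ *free* if $(\{a\},\{a\})$ is not a crossing of $\mathcal C$. The *type* of a string from $(i,a)$ to $(j,b)$ is $(a,b,\varepsilon)$, where $\varepsilon\equiv i+j+1\pmod2$. Let $E$ be the set of types occurring in $\mathcal C$, with strings read in either direction.

*Step 1. Let $x,y$ be distinct legs of $[l]\times[m]$, on different levels or on the same non-free level. If the string $\{x,y\}$ has its type in $E$, then this single string is an object.*

Consider the empty object on $l$ columns. Since $\mathcal C$ is split, each set $\{(i,a):i\ge j\}$ with $a,j$ fixed is a right set. So atoms are single legs, and legs on different levels are incomparable. By Lemma 4.2 there is no covering relation on a non-free level, so its legs are pairwise incomparable too. Hence $\{x,y\}$ is convex.

By Lemma 3.3(a), it remains to find a diagram in $\mathcal C$ of length at least $l$ containing $\{x,y\}$. Take one with a string of the same type, and pad it on both sides with copies of $\sqcap$. If the two levels agree, Lemma 2.1 adjusts the distance between the ends. If they differ, a Temperley–Lieb diagram on one level moves one end by two columns in either direction and fixes the other end. After such moves, a rotation puts the string in the required position.

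*Step 2. A free level $a$ is joined only to itself and is noncrossing.*

Suppose $(a,b,\varepsilon)\in E$ with $b\ne a$, and choose $j\in\{4,5\}$ of parity $\varepsilon$. By Step 1 and Lemma 3.1(b), the strings from $(1,a)$ to $(j,b)$ and from $(3,a)$ to $(j+2,b)$ form an object. Its projection has the crossing $(\{a\},\{a\})$, a contradiction. Two crossing strings within level $a$ would give the same feature.

In particular, $(a,a,0)$ is the only type involving a free level $a$.

*Step 3. Let $p$ be a diagram whose length occurs in $\mathcal C$, whose types lie in $E$, and whose free levels are noncrossing. Then $p\in\mathcal C$.*

Each string on non-free levels is an object by Step 1. The matching on each free level is an object because $\mathcal C$ is split. Apply Lemma 3.1(b),(c).

*Step 4. The structure of $E$.*

By Steps 1 and 2, every type in $E$ occurs as a bundle with one string. Thus $E$ contains every $(a,a,0)$, is symmetric in its first two entries, and by Lemma 4.1(d) satisfies
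$$(a,b,\varepsilon),\ (b,c,\delta)\in E\ \Longrightarrow\ (a,c,\varepsilon+\delta)\in E.$$
Put $a,b$ in the same block if $(a,b,\varepsilon)\in E$ for some $\varepsilon$. Free levels form singleton blocks, which we mark free.

Consider any other block. If $(a,a,1)\in E$ for one of its levels, then $E$ contains all types within the block, and we mark it real. Otherwise each pair $a,b$ in the block has a unique parity $\varepsilon(a,b)$. Fix $a_0$ in the block and put $\sigma(a)=\varepsilon(a_0,a)$. Then $\varepsilon(a,b)=\sigma(a)+\sigma(b)$, which is condition 2, and we mark the block complex.

If all lengths in $\mathcal C$ are even, Step 3 gives $\mathcal C=\mathcal D_\pi$ for this marked partition.

Otherwise $\mathcal C$ has a diagram of length one. It is a perfect matching of the levels within blocks, so all blocks have even size. Inserting it between the columns of $\sqcap$ gives $(a,a,1)\in E$ for all $a$. Step 3 now gives $\mathcal C=\mathcal E_\rho$, where $\rho$ is the underlying partition.

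*Distinctness.* In each listed category, every permitted string on non-free levels is an object, because its projection satisfies the defining conditions. On a non-free level, the strings from column $1$ to $4$ and from $2$ to $5$ are permitted and give a crossing. So the construction above recovers the partition and its marks. Finally, only the categories $\mathcal E_\rho$ have diagrams of odd length. ∎

**Proof of Theorem D.** Let $\mathcal C$ be level-respecting. Call two levels equivalent if they carry the same pairing in every diagram of $\mathcal C$. Keeping one level from each class gives a category $\mathcal C'$, from which $\mathcal C$ is recovered by repetition.

For distinct levels $a,b$ of $\mathcal C'$, some diagram has a column $i$ such that $(i,a)$ and $(i,b)$ are joined into different columns. By Lemma 3.2(a), some right set of $o$ contains exactly one of $a,b$. A Boolean algebra of subsets that separates the points of a finite set contains all singletons. So $\mathcal C'$ is split by (6.1).

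In Theorem 6.1, all blocks for $\mathcal C'$ are singletons. The marks free, complex and real give $NC_2$, $P_2^*$ and $P_2$ respectively.

Conversely, each labelled partition gives a level-respecting category. Its blocks are recovered as the classes of equivalent levels, and its labels by restriction to single levels. ∎

## 7. The 34 categories on two levels

Let $m=2$. By Theorem 6.1 there are **13 split categories**:

- the nine products $\mathcal C_1\times\mathcal C_2$ with $\mathcal C_i\in\{NC_2,P_2^*,P_2\}$;
- the even-length diagrams whose strings join legs $(i,a)$ with opposite parities of $i$;
- the even-length diagrams whose strings join legs $(i,a)$ with opposite parities of $i+a$;
- all even-length diagrams;
- all diagrams.

A split category has a fork. Conversely, if $\mathcal C$ has a fork, then one level is a right set of $o$ by Lemma 3.2(a). So is its complement, and $\mathcal C$ is split by (6.1). It remains to classify the categories without forks.

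In a diagram without forks, each column either has its two legs joined to each other, or has both legs joined into one other column. We speak of a *singleton* and a *double string* respectively. A double string between columns $i<j$ has the *label* $(g,\varepsilon)\in\mathbb Z_2^2$, where $g=1$ if it exchanges the levels, $g=0$ otherwise, and $\varepsilon\equiv j-i-1$.

Let $H$ be one of the five subgroups of $\mathbb Z_2^2$, let $s\in\{\mathrm{none},\mathrm{even},\mathrm{any}\}$, and let $c\in\{\mathrm{nc},\mathrm{cr}\}$. Define $\mathcal K(H,s,c)$ to be the set of diagrams without forks such that:

- all labels lie in $H$;
- the number of singletons is zero, even or arbitrary, according to $s$;
- no two double strings cross, if $c=\mathrm{nc}$.

**Proposition 7.1.** *The categories without forks are exactly the following 21 sets $\mathcal K(H,s,c)$, and these are pairwise distinct.*

| | $c=\mathrm{nc}$ | $c=\mathrm{cr}$ |
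|---|---|---|
| $s=\mathrm{none}$ | $H\subseteq\mathbb Z_2\times\{0\}$ (2 cases) | any $H$ (5 cases) |
| $s=\mathrm{even}$ | any $H$ (5 cases) | any $H$ (5 cases) |
| $s=\mathrm{any}$ | $(0,1)\in H$ (2 cases) | $(0,1)\in H$ (2 cases) |

*Proof.* We first check that the listed sets are categories. The operations act in the usual way on the underlying partition of the columns into singletons and pairs. They therefore preserve the conditions given by $s$ and $c$. When a contraction merges two double strings, their labels add. Labels are otherwise unchanged, except that rotating a diagram of odd length may add $(0,1)$. This happens only when $s=\mathrm{any}$, in which case $(0,1)\in H$.

Next, each listed category determines its parameters. A label $(g,0)\in H$ occurs in length two. A label $(g,1)\in H$ occurs on columns $1,3$ of a diagram of length four: columns $2,4$ carry two singletons if these are allowed, and a second double string with the same label otherwise. If $c=\mathrm{cr}$, the double strings $\{1,4\},\{2,5\},\{3,6\}$ with label $(0,0)$ give a crossing. The diagrams consisting of one or two singletons detect $s$.

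Now let $\mathcal C$ have no forks. Its labels form a subgroup $H$ by Lemma 4.1(d). Choose the most restrictive $s$ and $c$ with $\mathcal C\subseteq\mathcal K(H,s,c)$.

If $s=\mathrm{none}$ and $c=\mathrm{nc}$, every double string encloses an even number of columns, so $H\subseteq\mathbb Z_2\times\{0\}$. If $s=\mathrm{any}$, then $\mathcal C$ contains the singleton, and inserting it into $\sqcap$ gives $(0,1)\in H$. So $(H,s,c)$ appears in the table.

Every feature of $\mathcal K(H,s,c)$ is a feature of $\mathcal C$:

- The symbol *odd* and the column matchings are determined by $s$.
- The bundles are the restrictions of double strings with labels in $H$.
- There are no forks.
- If $c=\mathrm{cr}$, two crossing double strings in $\mathcal C$ exhibit every crossing $(A,B)$. Otherwise there are no crossings.

Theorem 4.3 gives $\mathcal C=\mathcal K(H,s,c)$. ∎

Since $13+21=34$, this proves Theorem C.

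## 8. The quantum groups

For a spatial partition $p$ with $k$ columns, let $\xi_p\in(\mathbb C^n)^{\otimes mk}$ be the sum of the standard basis tensors whose indices are constant on each block. By Tannaka–Krein duality, $G_n(\mathcal C)$ is determined by the following property of its fundamental matrix $u$: the fixed vectors of $u^{\otimes k}$ are spanned by the $\xi_p$ with $p\in\mathcal C$ of length $k$ [CW, §3].

**Proof of Corollary E.** A spatial partition quantum group contains $\{g^{\otimes m}:g\in O_n\}$ exactly when all its vectors $\xi_p$ are $O_n$-invariant. This holds for pair partitions.

Conversely, $\xi_p$ is a tensor product of vectors $\sum_ie_i^{\otimes b}$, one for each block, where $b$ is the size of the block. If $\xi_p$ is invariant, each factor is invariant up to sign. Then $|\sum_ix_i^b|$ is constant on the real unit sphere. Comparing $e_1$ with $(e_1+e_2)/\sqrt2$ gives $b=2$. So the quantum groups in question are the $G_n(\mathcal C)$ with $\mathcal C\subseteq P_2^{(m)}$.

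A diagram $p$ of length $k\le6$ has at most $3m$ strings. If $n\ge3m$, give its strings distinct indices. The resulting basis tensor occurs in $\xi_p$ and in no $\xi_{p'}$ for another diagram $p'$. So the vectors $\xi_p$ of length $k$ are linearly independent. Hence $G_n(\mathcal C)$ determines the diagrams of $\mathcal C$ of length at most six, and by Theorem A it determines $\mathcal C$.

Finally, rotate each generator from Theorem A so that it has at most three upper and three lower columns. The corresponding intertwiner relations have degree at most three. They define $G_n(\mathcal C)$ inside $O^+_{n^m}$, since the relations of a generating set suffice [CW, Proposition 3.11]. ∎

The split categories have explicit models. We use the crossed-product construction of Bichon and Dubois-Violette [BD]. Let $g$ be the matrix of coordinate functions on $O_n$ or $U_n$, and let $t$ be the group-like generator of $C^*(\mathbb Z_2)$. For a marked block $\beta$, define a matrix $v_\beta$ as follows.

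- If $\beta$ is free, $v_\beta$ is the fundamental matrix of $O_n^+$.
- If $\beta$ is real, $v_\beta=g^{\otimes|\beta|}\,t$, with entries in $C(O_n)\otimes C^*(\mathbb Z_2)$.
- If $\beta$ is complex, $v_\beta=w\,t$, with entries in $C(U_n)\rtimes\mathbb Z_2$. Here $t$ acts by $g\mapsto\bar g$, and $w$ is the tensor product over $a\in\beta$ of $g$ when $\sigma(a)=0$ and $\bar g$ when $\sigma(a)=1$.

**Proposition 8.1.** *The quantum group $G_n(\mathcal D_\pi)$ is the universal form of the one generated by the entries of $\bigotimes_\beta v_\beta$ in the tensor product of these algebras. For $\mathcal E_\rho$, take all blocks real and omit $t$. This gives a product of copies of $PO_n$, one for each block.*

The case of $\mathcal E_\rho$ with a single block is due to Faroß [F1, F2].

*Proof.* Each $v_\beta$ is a unitary representation with self-adjoint entries. Applying the Haar state entrywise to a representation gives the projection onto its fixed vectors. The Haar state of a tensor product is the product state, so it suffices to treat one block.

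For a free block, the fixed vectors are spanned by the noncrossing pairings [BS].

For a complex block, $v_\beta^{\otimes k}=(w\otimes\bar w\otimes w\otimes\cdots)\,t^k$. For odd $k$, the Haar state vanishes on all entries. For even $k$, the fixed vectors are the $U_n$-invariants. By Schur–Weyl duality they are spanned by the pairings that join factors $g$ to factors $\bar g$. This is condition 2 of Section 6.

For a real block, Brauer's theorem [Br] says that the $O_n$-invariants are spanned by all pairings. The factor $t$, when present, removes the odd lengths. ∎

Theorem 6.1 and Proposition 8.1 thus determine the category $\langle\mathcal C_1\times\dots\times\mathcal C_m,\,p_1,\dots,p_r\rangle$ and its quantum group for all categories $\mathcal C_i\subseteq P_2$ and all spatial pair partitions $p_j$.

**Remark 8.2.** This shows that the amalgamation statement in the first arXiv version of [CW] (Definition 4.6 and Theorem 4.8) needs an adjustment. Let $\tau\in P_2^{(2)}(1,1)$ exchange the levels, and let $n\ge2$. Then $\langle NC_2\times NC_2,\tau\rangle$ has one complex block with $\sigma$ constant. Its algebra is noncommutative, since $g_{11}^2t$ and $g_{22}^2t$ do not commute.

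The algebra assigned to this category in [CW, Example 4.9(b)] is commutative. It lies in the algebra generated by two orthogonal matrices $u,v$ with self-adjoint entries, where the entries of $u$ commute with those of $v$ and $u_{ij}v_{kl}=u_{kl}v_{ij}$. The element $z=\sum_ju_{1j}v_{1j}$ is self-adjoint, and
$$v_{kl}=\sum_ju_{1j}u_{1j}v_{kl}=\sum_ju_{1j}u_{kl}v_{1j}=z\,u_{kl}.$$
Taking adjoints shows that $z$ is central, and orthogonality gives $z^2=1$. So the entries of $u=zv$ commute with one another.

The relations must therefore be imposed on the algebra of the glued product itself, rather than on the ambient tensor product. That quotient is the one used in the proof in [CW]. Our results do not rely on that theorem.
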